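\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Momentum anisotropies at arbitrary shear viscosity:\\ an exact kinetic solution with freeze-out}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Within the Boltzmann theory of massless partons we calculate the flow harmonics of a fireball expanding in $3+1$ dimensions, at leading order in the eccentricities $\epsilon_n$ and to all orders in $\eta/s$. For a Lorentzian temperature profile the angular hierarchy of the $n$-th harmonic closes after $n+1$ terms, for any scale-invariant collision kernel. With a relaxation-time kernel this gives $v_2$ and $v_4$, including the nonlinear term $v_4\propto\epsilon_2^2$, in closed form from free streaming to the ideal fluid. Sudden and smooth freeze-out (f.o.) are described by the same finite system. We show that a sudden f.o. never reverses the sign of $v_2$, while an early one makes $v_4$ negative at every finite $\eta/s$ if $\epsilon_4<-5\epsilon_2^2/12$. At high $p_T$ we find $v_4/v_2^2\geq 1/[2(1-e^{-N})]$, where $N$ is the mean number of collisions of a parton leaving the centre. The hierarchy also closes in a boost-invariant expansion.
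\end{abstract}

\section{Introduction}

The harmonics $v_n$ are the main source of information on the shear viscosity of the quark-gluon plasma. With a parton cascade at fixed $\eta/s$, Greco, Colonna, Di Toro and Ferini \cite{Greco} found that $v_4$ reacts much more strongly than $v_2$ to the viscosity and to the freeze-out (f.o.). Stopping the collisions abruptly, instead of raising $\eta/s$ gradually, hardly changed $v_2$ but gave $v_4$ the wrong sign.

Later transport calculations have mapped the linear and nonlinear response over a wide range of opacities \cite{GO,Alver,KTWW,ASW}, also with a temperature dependent $\eta/s$ \cite{Plumari,Taghavi}. These results are numerical. Analytic ones rely on an expansion in the number of collisions \cite{onehit,Soloveva} or in time \cite{BBR}, or on hydrodynamics \cite{GY,Hatta,Ren}. The exact kinetic solution for Gubser flow \cite{Denicol} holds at any $\eta/s$, but it is azimuthally symmetric. We are not aware of an analytic expression for any response coefficient $v_n/\epsilon_n$ that is valid at all opacities.

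Here we derive such expressions for the coefficients in
\be
v_2=\kappa_2\,\epsilon_2,\qquad v_4=\kappa_4\,\epsilon_4+\kappa_{422}\,\epsilon_2^2 ,
\label{resp}
\ee
a decomposition familiar from hydrodynamics \cite{TY}. The idea is to deform a fireball that is conformal to a static gas on a three-sphere. This background was used for holographic plasmas in Ref.~\cite{Friess}, and our deformations are the analogues of those of Refs.~\cite{GY,Hatta}. The termination of the multipole hierarchy on a sphere is known for photons in a closed universe \cite{Hu}, and the conformal treatment of the energy flux at infinity follows Ref.~\cite{HM}. We combine these tools to obtain the final $v_n$, extend the closure to second order, and include the f.o.

Exactness requires a special geometry. The closed forms refer to a fireball that is spherical before it is deformed, and the f.o. takes place on hyperboloids, not on isotherms. We therefore do not attempt a comparison with data.

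\section{The parton fireball}

We consider massless classical partons obeying $p^\mu\partial_\mu f=C[f]$. The kernel $C$ is local and Lorentz covariant, conserves energy and momentum, vanishes in local equilibrium, and contains no scale besides those of the local distribution. A cascade with $\sigma_{tr}\propto T^{-2}/(\eta/s)$, as in Ref.~\cite{Greco}, is of this type if the screening mass scales with $T$. For explicit results we use the relaxation time approximation (RTA) \cite{AW},
\be
C[f]=-\frac{T}{5\eta/s}\,(p\cdot U)\left(f-e^{-p\cdot U/T}\right),
\label{rta}
\ee
where $p\cdot U$ is the energy in the local rest frame, and $T$ and $U$ are fixed by Landau matching.

Lengths are measured in units of the fireball radius $R$. The undeformed distribution is
\be
f_0=e^{-k},\qquad k=\frac{p}{T_0}\left(1+|{\bf x}-{\bf v}x^0|^2\right),\qquad {\bf v}={\bf p}/p .
\label{f0}
\ee
It streams freely. It is also a local equilibrium, because $k$ is linear in $p^\mu$. Hence it solves the Boltzmann equation for any $\eta/s$, constant or not. At $x^0=0$ it describes matter at rest with $T=T_0/(1+r^2)$.

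With $x^0\pm r=\tan\frac{t\pm\theta}{2}$ the metric becomes
\be
ds^2=\Lambda^{-2}\left(-dt^2+d\theta^2+\sin^2\theta\,d\Omega^2\right),\qquad \Lambda=\cos t+\cos\theta .
\label{map}
\ee
Null geodesics do not depend on $\Lambda$, and a scale-invariant collision rate scales like the temperature. We may thus drop $\Lambda$ and work on the unit sphere $S^3$, where $f_0$ is a static gas of temperature $T_0/2$ and $k$ is the parton energy in units of this temperature. The RTA collision rate on the sphere is the opacity
\be
\gamma=\frac{T_0R}{10\,\eta/s}.
\ee
For $T_0=340$ MeV, $R=5$ fm and $4\pi\eta/s=1$ it is about 11. The physical region is $t\ge0$, $t+\theta<\pi$. No signal can enter it from the rest of the sphere, so we can solve on all of $S^3$ for $0\le t\le\pi$ and restrict afterwards.

The surfaces of constant $t$ are the spacelike hyperboloids $(x^0+\cot t)^2-r^2=1/\sin^2t$, with central temperature $T_0\cos^2(t/2)$. We model the f.o. by letting $\eta/s$ depend on $t$. In the \emph{cut-off} scheme $\gamma$ is constant until $t_f$ and zero afterwards. In the \emph{smooth} scheme $\eta/s$ rises by a finite factor.

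The deformed fireball starts at rest and in local equilibrium, with energy density
\be
e\propto\frac{1+\sum_n\delta_n\re z^n}{(1+r^2)^4},\qquad z=\frac{2(x_1+ix_2)}{1+r^2}.
\label{init}
\ee
On the sphere $z=\sin\theta\sin\vartheta\,e^{i\phi}$, where $\vartheta$ is the angle to the beam. We define $\epsilon_n=-\langle r^n\cos n\phi\rangle/\langle r^n\rangle$ with weight $e$ in the plane $x_3=0$. The integrals are Beta functions and give
\be
\epsilon_2=-\tfrac25\,\delta_2,\qquad \epsilon_4=-\tfrac{8}{35}\,\delta_4 .
\label{ecc}
\ee
We count $\delta_4$ as being of order $\delta_2^2$.

\section{Results}

We first show that the linearized equation closes. Let $X\in S^3\subset\mathbb{R}^4$ be the position of a parton and $V$ its unit velocity. Then $z=X_1+iX_2$, and we set $w=V_1+iV_2$. Free motion conserves $k$ and gives $\dot z=w$, $\dot w=-z$. Since $\nabla z\cdot\nabla z=-z^2$, the complex vector $\hat e=\nabla z/(iz)$ satisfies $\hat e\cdot\hat e=1$. The variable
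\be
\xi=V\cdot\hat e=\frac{w}{iz},\qquad \dot\xi=i(1-\xi^2),
\ee
therefore behaves in angular averages of polynomials like the cosine of an angle, and the Legendre polynomial $P_m(\xi)$ is a spherical harmonic of degree $m$ in $V$. For $m\le n$ the function $z^nP_m(\xi)$ is a polynomial in $z$ and $w$, so it is regular everywhere. Along a free trajectory
\be
\begin{split}
\frac{d}{dt}\,z^nP_m&=iz^n\left[n\xi P_m+(1-\xi^2)P_m'\right]\\
&=iz^n\,\frac{(m+1)(n-m)P_{m+1}+m(n+m+1)P_{m-1}}{2m+1}.
\end{split}
\label{stream}
\ee
The coupling to $P_{m+1}$ vanishes at $m=n$. By isotropy the linearized kernel does not mix different $m$, and it acts on the energy dependence as an operator $-L_m$. The solution is thus the finite sum
\be
\delta f=\frac{\delta_n}{4}\,f_0\,\re\Big[z^n\sum_{m=0}^n(2m+1)(-i)^m\,h_m(t,k)\,P_m(\xi)\Big],
\label{ansatz}
\ee
with $\dot h_m=(Ah)_m-L_mh_m$ and $h_m(0)=k\,\delta_{m0}$. The nonzero entries of the $(n+1)\times(n+1)$ matrix $A$ are
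\be
A_{m,m-1}=\frac{m(n-m+1)}{2m+1},\qquad A_{m,m+1}=-\frac{(m+1)(n+m+2)}{2m+1}.
\ee

Let $\langle g|h\rangle=\frac1{24}\int k^2e^{-k}gh\,dk$ and $b_m=\langle k|h_m\rangle$, so that $b_m(0)=\delta_{m0}$. The energy-weighted distribution is
\be
F\equiv\frac16\int k^3f\,dk=1+\delta_n\re\Big[z^n\sum_m(2m+1)(-i)^mb_mP_m(\xi)\Big].
\label{F}
\ee
For every kernel, conservation of energy and momentum gives
\be
\dot b_0=-(n+2)b_1,\qquad 3\dot b_1=nb_0-2(n+3)b_2 .
\label{cons}
\ee

Next we relate $b_m$ to the final energy distribution $dE/d\Omega=\lim_{r\to\infty}r^2\int T^{0r}du$, where $u=x^0-r$. An observer at rest on the sphere has a radial rapidity $y$ in the laboratory, with $\Lambda e^y=2\cos^2\frac{t-\theta}{2}$. If $\alpha$ is the angle between $V$ and the radial direction $e_\theta$, then at large $r$
\[
T^{0r}\propto\Lambda^4e^{2y}\,\langle F(1+\cos\alpha)^2\rangle_V .
\]
We have $r=\sin\theta/\Lambda$, and in the limit $\theta=\pi-t$ and $u=-\cot t$. Writing $S\equiv\sin t$, we obtain
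\be
\frac{dE}{d\Omega}\propto\int_0^\pi dt\,S^4\,\big\langle F(1+\cos\alpha)^2\big\rangle_V\Big|_{\theta=\pi-t}.
\label{flux}
\ee
The background contributes $\pi/2$. For the perturbation we use $\hat e\cdot e_\theta=-i\cot\theta$ and the addition theorem,
\[
\langle P_m(\xi)P_l(\cos\alpha)\rangle_V=\delta_{ml}\,P_m(i\cot t)/(2m+1).
\]
The result is $\delta_n\sin^n\vartheta\cos n\phi$ times
\be
\int_0^\pi dt\left[\tfrac43S^{n+4}\,b_0+2S^{n+3}\cos t\;b_1+Q\,b_2\right],\qquad Q=S^{n+2}-\tfrac23S^{n+4}.
\ee
We eliminate $b_1$ and $b_2$ with Eq.~(\ref{cons}) and integrate by parts. The boundary terms vanish. Using $d^2S^j/dt^2=j(j-1)S^{j-2}-j^2S^j$, the coefficient of $b_0$ collapses to one term:
\[
\tfrac43S^{n+4}+\frac{2}{n+2}\frac{d}{dt}\left(S^{n+3}\cos t\right)+\frac{nQ+3\ddot Q/(n+2)}{2(n+3)}=\frac{3(n+1)}{2(n+3)}\,S^n .
\]
Hence $dE/d\Omega\propto1+2\sum_nv_n\sin^n\vartheta\cos n\phi$, where the energy-weighted harmonics at midrapidity are
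\be
\boxed{\;v_n=\frac{3(n+1)}{2\pi(n+3)}\,\delta_n\,J_n,\qquad J_n=\int_0^\pi\sin^nt\;b_0(t)\,dt\;}
\label{master}
\ee
This holds for any kernel of Sec.~2 and any f.o. profile. With Eq.~(\ref{ecc}) it gives $\kappa_2=-9J_2/4\pi$ and $\kappa_4=-75J_4/16\pi$.

For constant $\eta/s$ we take the Laplace transform and eliminate $h_n,\dots,h_1$ in turn. This gives the finite continued fraction
\be
\tilde b_0(\lambda)=\langle k|M_0|k\rangle,\qquad M_m=\left(\lambda+L_m+a_{m+1}M_{m+1}\right)^{-1},
\label{cf}
\ee
where $M_{n+1}=0$ and
\[
a_m=-A_{m,m-1}A_{m-1,m}=\frac{m^2\left[(n+1)^2-m^2\right]}{4m^2-1}.
\]

From now on we use the RTA. There $L_0k=L_1k=0$ and $L_m=\gamma$ for $m\ge2$, so that $h_m=k\,b_m$ and
\be
\dot b=Ab-\gamma(t)\,\Pi b,
\label{ode}
\ee
with $\Pi$ the projector on $m\ge2$. At constant $\gamma$ the function $\tilde b_0$ is rational, and
\be
J_n=\sum_{\rm poles}{\rm Res}\;\tilde b_0(\lambda)H_n(\lambda),\qquad H_n(\lambda)=\int_0^\pi S^ne^{\lambda t}dt .
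\label{res}
\ee
Here $H_2=2(e^{\pi\lambda}-1)/[\lambda(\lambda^2+4)]$ and $H_4=12H_2/(\lambda^2+16)$. In particular the elliptic response at any viscosity is
\be
\boxed{\;\kappa_2=-\frac{9}{2\pi}\sum_{D(\lambda)=0}\frac{\lambda^2+\gamma\lambda+\frac43}{3\lambda^2+2\gamma\lambda+4}\;\frac{e^{\pi\lambda}-1}{\lambda(\lambda^2+4)}\;}
\label{k2}
\ee
where $D(\lambda)=\lambda^3+\gamma\lambda^2+4\lambda+\frac83\gamma$. Similarly $\kappa_4$ is a sum over the roots of a quintic. Since $\kappa_2$ depends on $T_0R$ through $\gamma$, a finite viscosity breaks the eccentricity scaling even without f.o.

For $n=2$ the only variables are the energy density, the momentum density and the shear stress. Equation~(\ref{ode}) is then linearized Israel--Stewart hydrodynamics with relaxation time $1/\gamma$, which thus gives the exact $\kappa_2$ of this fireball at \emph{any} Knudsen number. If each multipole is given its own rate, $v_n$ depends only on the rates with $m\le n$. The corresponding property of $v_2$ was seen numerically in a two-dimensional model in Ref.~\cite{Soloveva}.

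\subsection{Nonlinear response of $v_4$}

At order $\delta_2^2$ the products of first-order terms have azimuthal number $0$ or $\pm4$. Those with number $4$ are again $z^4$ times a polynomial in $\xi$ of degree at most four. The relevant part of $F$ is therefore
\[
\tfrac12\delta_2^2\,\re\Big[z^4\sum_{m=0}^4(2m+1)(-i)^mc_m(t)P_m(\xi)\Big],\qquad c_m(0)=0 .
\]
On the sphere the collision term for $F$ is
\[
-\gamma\,e^{1/4}\,\nu\left(F-e\,\nu^{-4}\right),\qquad \nu=U^0-V\cdot{\bf U},
\]
with $e=1$ in the background. Let $b_m$ be the $n=2$ solution. At first order the coefficients of $z^2$ in $e$, ${\bf U}$ and $F-e\nu^{-4}$ are $b_0$, $-\frac{3i}{4}b_1\hat e$ and $-5b_2P_2$, respectively.

Landau matching removes the $P_0$ and $P_1$ components of the collision term at every order. For $m\ge2$ there are two quadratic contributions. The term $10(V\cdot{\bf U})^2$ in $e\nu^{-4}$ has the component $-\frac{15}{4}b_1^2P_2$. The correction to the rate gives $(\frac14b_0+\frac{3i}{4}b_1\xi)(-5b_2P_2)$, in which $\xi P_2=\frac35P_3+\frac25P_1$. Collecting them we find
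\be
\dot c=Ac-\gamma(t)\,\Pi(c-\sigma),\qquad \sigma_2=\tfrac34b_1^2-\tfrac14b_0b_2,\quad \sigma_3=\tfrac{9}{28}b_1b_2,
\label{second}
\ee
where $A$ is the $n=4$ matrix and the other $\sigma_m$ vanish. The derivation of Eq.~(\ref{master}) used only the conservation laws, so it applies to $c$ as well:
\be
\boxed{\;\kappa_{422}=\frac{375}{112\pi}\,K,\qquad K=\int_0^\pi\sin^4t\;c_0(t)\,dt\;}
\label{k422}
\ee
At constant $\gamma$ the source is a finite sum of exponentials. Then $\tilde c_0$ is rational, and $K$ is given by Eq.~(\ref{res}) with $\tilde c_0$ in place of $\tilde b_0$.

\subsection{Effect of viscosity and freeze-out on $v_2$ and $v_4$}

To see when each harmonic is formed, define
\be
\psi_m(t)=\int_t^\pi\sin^nt'\,\big[e^{A(t'-t)}\big]_{0m}\,dt',\qquad
W(t)=\int_0^tS^nb_0\,dt'+\sum_m\psi_mb_m .
\label{W}
\ee
$W(t)$ is the value of $J_n$ for a cut-off at time $t$. Free streaming produces no flow, so $W(0)=0$. Differentiating $W$, and doing the same for $c$, we get
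\be
J_n=-\int_0^\pi\gamma\sum_{m\ge2}\psi_mb_m\,dt,\qquad
K=\int_0^\pi\gamma\sum_{m\ge2}\psi_m(\sigma_m-c_m)\,dt .
\label{form}
\ee

The free solution is $z^n(\cos t-i\xi\sin t)^n$. Its monopole is $g=[e^{At}]_{00}=\sin[(n+1)t]/[(n+1)S]$, and $[e^{At}]_{01}=3\dot g/n$. The free moments that we need are
\be
\begin{array}{llll}
n=2:& b_0=1-\frac43S^2,& b_1=\frac23S\cos t,& b_2=\frac{2}{15}S^2,\\[4pt]
n=4:& b_2=\frac45S^2-\frac{32}{35}S^4,& b_3=\frac{8}{35}S^3\cos t,& b_4=\frac{8}{315}S^4 .
\end{array}
\label{free}
\ee
Let $\Psi_m$ be the integral defining $\psi_m$, extended over all of $[0,\pi]$. For even $n$ the matrix $e^{At}$ has period $\pi$, and $[e^{At}]_{0m}$ has parity $(-1)^m$ in $t$. Therefore
\be
\Psi_m(t)=\psi_m(t)+(-1)^m\psi_m(\pi-t).
\label{refl}
\ee
Since $(n+1)g$ is the sum of $e^{ijt}$ over $j=-n,-n+2,\dots,n$, we have $\Psi_0=\pi S^n/(n+1)$. The equation $\dot\Psi=-\Psi A$ then gives $\Psi_2=\pi(\frac52-\frac53S^2)$ for $n=2$, and for $n=4$
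\be
\begin{gathered}
\Psi_2=\pi\left(\tfrac32S^2-S^4\right),\qquad
\Psi_3=\pi\left(\tfrac75S^3-\tfrac72S\right)\cos t,\\
\Psi_4=\tfrac{9\pi}{40}\left(35-40S^2+8S^4\right).
\end{gathered}
\label{Psi}
\ee

\emph{Sign of $v_2$.} For $n=2$ we have $[e^{At}]_{02}=\frac{20}{3}S^2$. With $\bar t=\pi-t$ this gives
\[
-\dot\psi_2=\tfrac{10}{3}\sin\bar t\,(\sin\bar t-\bar t\cos\bar t)>0\qquad(0<t<\pi).
\]
Equation~(\ref{form}) can be written as $J_2=\int_0^\pi\dot\psi_2\,Y\,dt$, where $Y(t)=\int_0^t\gamma b_2\,dt'$. At constant $\gamma$ the Laplace transform of $Y$ is $4\gamma/[15\lambda D(\lambda)]$. The cubic $D$ has exactly one real root, because $\lambda(\lambda^2+4)/(\lambda^2+\frac83)$ has a positive derivative. All its roots have negative real part by the Routh--Hurwitz criterion. So $Y$ is the convolution of a positive exponential with the step response of a damped oscillator, and is positive. A cut-off only freezes $Y$ at $Y(t_f)$. Hence $\kappa_2>0$ for every $\gamma>0$ and every $t_f>0$.

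\emph{Early cut-off.} Let $t_f\to0$ at any fixed $\gamma$. To leading order we may use in Eq.~(\ref{form}) the free moments and $\psi_m=\Psi_m$, and neglect $c_m=O(\gamma t^{m+1})$. The sums in $J_2$, $J_4$ and $K$ then behave as $\pi t^2/3$, $3\pi t^4/5$ and $7\pi t^4/20$, so that
\be
v_2\simeq\tfrac14\,\gamma t_f^3\,\epsilon_2,\qquad
v_4\simeq\tfrac{9}{16}\,\gamma t_f^5\left(\epsilon_4+\tfrac{5}{12}\epsilon_2^2\right).
\label{early}
\ee
The powers of $t_f$ are the known ones \cite{Alver,BBR}. The coefficients show that \emph{a sufficiently early cut-off gives $v_4<0$ at every finite viscosity if $\epsilon_4<-\frac{5}{12}\epsilon_2^2$}.

This condition is natural for an almond. Stretching any round profile by $x_1+ix_2\to r(e^{i\phi}-\beta e^{-i\phi})$ gives $\epsilon_2=2\beta$ and $\epsilon_4=-6\beta^2$ at leading order. We take the resulting ratio $\epsilon_4/\epsilon_2^2=-\frac32$ as a reference value for the profile (\ref{init}).

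\emph{Small opacity, no f.o.} At first order in $\gamma$ we again use the free moments and drop $c_m$ in Eq.~(\ref{form}). By Eq.~(\ref{refl}) we may replace $\psi_m$ with $\Psi_m/2$. This gives $J_2=-\pi^2\gamma/24$ and $K=\pi^2\gamma/144$. For $n=4$ the integrals $\int_0^\pi\Psi_mb_m\,dt$ with $m=2,3,4$ are $(12,-21,9)\,\pi^2/560$, and they cancel. Thus, up to $O(\gamma^2)$,
\be
\kappa_2=\frac{3\pi}{32}\,\gamma,\qquad \kappa_4=0,\qquad \kappa_{422}=\frac{125\pi}{5376}\,\gamma .
\label{dilute}
\ee
At this order the late collisions undo exactly the linear $v_4$ built by the early ones. A dilute fireball without f.o. therefore has $v_4>0$ for any fixed ratio $\epsilon_4/\epsilon_2^2$.

\emph{Large opacity.} Let $\gamma\to\infty$ with the shape of the f.o. profile fixed. Since $a_m>0$, the matrix $A$ is antisymmetric in a suitably weighted norm. In this norm $|b|$ cannot grow, and $d|\Pi b|/dt\le-\gamma|\Pi b|+{\rm const}$. Hence $\Pi b=O(1/\gamma)$ as long as the collisions last. Then $\dot\sigma$ is bounded, and the same argument gives $\Pi(c-\sigma)=O(1/\gamma)$.

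For constant $\gamma$ we iterate this estimate once. There is no initial layer at order $1/\gamma$, because the driving terms vanish at $t=0$. Up to $O(\gamma^{-2})$,
\[
b_2=\frac{2(n-1)}{5\gamma}\,b_1,\qquad
c_2=\tfrac34b_1^2+\frac1\gamma\left(\tfrac65c_1-\tfrac{11}{10}b_0b_1\right).
\]
We insert these into the conservation laws, which for $c$ read $\dot c_0=-6c_1$ and $\ddot c_0+8c_0=28c_2$. With $\omega_n^2=n(n+2)/3$ the solutions are
\begin{align}
b_0={}&\cos\omega_nt+\frac{2(n-1)(n+3)}{15\gamma}\left(\frac{\sin\omega_nt}{\omega_n}-t\cos\omega_nt\right),\label{hb}\\
c_0={}&\tfrac{7}{32}+\tfrac{21}{32}\cos2\omega_2t-\tfrac78\cos\omega_4t\nonumber\\
&+\frac1\gamma\left(\tfrac{49}{20}\,t\cos\omega_4t-\tfrac78\,t\cos2\omega_2t-\tfrac{7}{24}\,t-\tfrac{77}{60}\,\frac{\sin\omega_4t}{\omega_4}\right).\label{hc}
\end{align}
The leading terms also hold for a smooth f.o., and up to $t_f$ for a cut-off.

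As an example we place the cut-off at $t_f=\pi/2$, where the central temperature has halved. There $(\psi_0,\psi_1)=(\frac\pi6,-1)$ for $n=2$, and $(\psi_0,\psi_1,\psi_2)=(\frac{\pi}{10},-\frac35,\frac\pi4)$ for $n=4$. The integrals in Eqs.~(\ref{master}), (\ref{k422}) and (\ref{W}) are elementary, and their values are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 & $\kappa_2$ & $\kappa_4$ & $\kappa_{422}$ & $v_4/\epsilon_2^2$\\
\hline
smooth f.o. or no f.o. & 0.601 & 0.203 & 0.509 & 0.204\\
cut-off at $t_f=\pi/2$ & 0.593 & 0.354 & 0.580 & 0.049\\
relative slope in $1/\gamma$, no f.o. & $-1.56$ & $+5.54$ & $-1.10$ & $-11.0$\\
\hline
\end{tabular}
\caption{Response in the limit $\gamma\to\infty$. The last column is for $\epsilon_4=-\frac32\epsilon_2^2$. The last row gives logarithmic derivatives at $1/\gamma=0$; at finite opacity Eq.~(\ref{res}) must be used.}
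\label{tab}
\end{table}

Changing the f.o. scheme moves $v_2$ by about 1\% and $v_4$ by a factor of four. The relative slope of $v_4$ with respect to $\eta/s$ is seven times that of $v_2$. Without a cut-off, $v_4$ is positive in this limit for all $\epsilon_4>-2.5\,\epsilon_2^2$. For $-2.5<\epsilon_4/\epsilon_2^2<-\frac5{12}$ and large $\gamma$, the smooth scheme and an early cut-off therefore give opposite signs of $v_4$.

This is the pattern found in Ref.~\cite{Greco}, and in the present fireball we can identify its origin. The sensitivity comes from the linear response and from its partial cancellation against the nonlinear one. It is not a property of the fourth harmonic as such: for $\epsilon_4=0$ the viscous slope of $v_4$ is \emph{smaller} than that of $v_2$. A weak damping of the nonlinear response was seen numerically in hydrodynamics in Ref.~\cite{TY}.

\subsection{Dependence on $p_T$}

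Label an outgoing parton by its retarded time $u$ and by the distance $\ell$ of its trajectory from the origin. By Eq.~(\ref{f0}), $k=q(1+u^2+\ell^2)$, where $q=p_T/T_0$ at midrapidity. The parton reaches infinity at $t=\frac\pi2+\arctan u$. The boost used for Eq.~(\ref{flux}) gives $q=kS^2(1+\cos\alpha)/2$, that is $\cos\alpha=(1+u^2-\ell^2)/(1+u^2+\ell^2)$. Averaging Eq.~(\ref{ansatz}) around the direction of motion, we obtain the linear response at every momentum and opacity:
\be
\begin{split}
v_n(p_T)=\frac{\delta_n}{8}\Big(\frac q\pi\Big)^{3/2}\int & du\,d^2\ell\;\frac{k\,e^{-q(u^2+\ell^2)}}{(1+u^2)^{n/2}}\\
&\times\sum_{m=0}^n(2m+1)(-i)^mb_m(t)P_m(-iu)P_m(\cos\alpha).
\end{split}
\label{pt}
\ee

We now expand to second order in $\delta_2$ and then let $q\to\infty$. At order $\delta_2^j$ the ratio $f/f_0$ is a polynomial of degree $j$ in $k$, with bounded continuous coefficients. The Gaussian weight therefore selects the highest power of $k$ on the trajectory $u=\ell=0$. This is the ray $\theta=t$, $0\le t\le\pi/2$, on which $\xi=-i\cot t$. Along it the local equilibrium distribution is
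\[
f_0\left[1+k\,\delta_2\,\chi\cos2\phi+\tfrac12\left(k\,\delta_2\,\chi\cos2\phi\right)^2+O(k\,\delta_2^2)\right],
\]
where $\chi(t)=\frac14S\,(b_0S-3b_1\cos t)$ is built from the $n=2$ solution.

Integrating Eq.~(\ref{rta}) along the ray averages this expression over the time of the last collision. The probability measure is
\[
\Big[e^{-N}\delta(t)+\gamma(t)\,e^{-\int_t^{\pi/2}\gamma\,dt'}\Big]dt,\qquad N=\int_0^{\pi/2}\gamma\,dt .
\]
The perturbation of the rate contributes only at $O(k\,\delta_2^2)$. Denoting the average by a bar, we find $v_2\simeq q\,\delta_2\,\overline\chi/2$ and $v_4\simeq q^2\delta_2^2\,\overline{\chi^2}/8$. Since $\chi(0)=0$, the Cauchy--Schwarz inequality gives $\overline\chi^{\,2}\le(1-e^{-N})\overline{\chi^2}$. Whenever $\overline\chi\ne0$ it follows that
\be
\boxed{\;\lim_{p_T\to\infty}\frac{v_4(p_T)}{v_2(p_T)^2}=\frac{\overline{\chi^2}}{2\,\overline\chi^{\,2}}\;\ge\;\frac{1}{2(1-e^{-N})}\;}
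\label{ratio}
\ee
for any viscosity and any f.o. profile. When the last collision occurs at a sharp time we recover the ideal-fluid value $1/2$ \cite{BO,Ren}. An excess over $1/2$ out of equilibrium was anticipated in Ref.~\cite{Bhalerao} and studied numerically in Ref.~\cite{GO}. Equation~(\ref{ratio}) identifies it as half the relative variance of $\chi$ at the last collision.

\subsection{Longitudinal expansion}

The closure does not require a spherical fireball. For a boost-invariant system we apply the map (\ref{map}) to the proper time and the transverse radius. The metric is then conformal to $-dt^2+d\Omega^2+S^2d\eta_s^2$, where $d\Omega^2$ is a two-sphere on which $z=\sin\theta\,e^{i\phi}$.

Let $v_L$ be the longitudinal velocity of a parton, $v_T=\sqrt{1-v_L^2}$, and $V$ its direction on the two-sphere. Brackets now denote the average over $v_L$. The background is the kinetic Gubser flow $F_0(t,v_L)$ \cite{Denicol}, which solves
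\[
{\cal D}F_0=-\gamma\,(F_0-e_0),\qquad {\cal D}=\partial_t-\cot t\,\left(v_Lv_T^2\,\partial_{v_L}-4v_L^2\right),
\]
with $e_0=\langle F_0\rangle$ and $\gamma(t)\propto e_0^{1/4}/(\eta/s)$.

Chebyshev polynomials $T_m$ replace the $P_m$ in Eq.~(\ref{stream}). They obey
\[
n\xi T_m+(1-\xi^2)T_m'=\tfrac12(n-m)T_{m+1}+\tfrac12(n+m)T_{m-1},
\]
so the hierarchy again stops at $m=n$. We write
\[
\delta F=\delta_n\re z^n\Big[B_0+2\sum_{m=1}^n(-i)^mB_mT_m(\xi)\Big],
\]
with $B_m=F_0\,\delta_{m0}$ initially. Linearizing the collision term of Sec.~3.1 gives
\be
\begin{split}
({\cal D}+\gamma)B_m={}&\frac{v_T}{2}\left[(n-m+1)B_{m-1}-(n+m+1)B_{m+1}\right]\\
&+\gamma\,\delta_{m0}\,\frac{5e_0-F_0}{4e_0}\,\langle B_0\rangle
+\gamma\,\delta_{m1}\,\frac{v_T(3e_0+F_0)}{2e_0+\langle v_T^2F_0\rangle}\,\langle v_TB_1\rangle ,
\end{split}
\label{bj}
\ee
where $B_{-1}=-B_1$ and $B_{n+1}=0$. The transverse energy per unit rapidity is given by Eq.~(\ref{flux}) with $\cos\alpha$ replaced by $v_T\cos\alpha$. Hence
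\be
v_n=\frac{\delta_n}{2}\,
\frac{\int dt\,S^{n+4}\left\langle(1+\frac12v_T^2)B_0+2v_TB_1\cot t+v_T^2(\cot^2t+\frac12)B_2\right\rangle}
{\int dt\,S^4\left\langle(1+\frac12v_T^2)F_0\right\rangle}.
\ee
The linear response at any opacity is thus reduced exactly to $n+1$ functions of $(t,v_L)$, with no transverse coordinates left. We have not solved Eq.~(\ref{bj}) in closed form.

\section{Conclusion}

We have obtained the linear flow response and the quadratic response of $v_4$ for an expanding parton gas, without expanding in the opacity, in gradients or in time. The finite linear hierarchy and Eq.~(\ref{master}) hold for any scale-invariant kernel. In the RTA they lead to closed expressions for $\kappa_2$, $\kappa_4$ and $\kappa_{422}$, and any f.o. profile $\gamma(t)$ requires only linear systems of at most five ordinary differential equations.

For this fireball the observations of Ref.~\cite{Greco} become analytic statements with explicit conditions. The elliptic flow keeps its sign for every cut-off. The fourth harmonic is negative for an early cut-off if $\epsilon_4<-5\epsilon_2^2/12$, and near the ideal limit its strong dependence on the f.o. and on $\eta/s$ comes from the linear response. Using $v_4$ to constrain the viscosity therefore requires control of $\epsilon_4$. At asymptotically high $p_T$ this eccentricity drops out, and $v_4/v_2^2$ obeys the bound (\ref{ratio}).

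A quantitative application to data would need isothermal f.o., a realistic profile and equation of state, minijets and hadronization, none of which is included here. The solution can already be used to test transport codes, since it fixes $v_2$ and $v_4$ over the whole range between free streaming and the ideal fluid.

\end{document}
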